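\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathbb I}
\newcommand{\OO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Binary forms and pencils of quadrics]{A short proof that most binary forms come from a pencil of quadrics}
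\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Creutz proved that a binary form with Galois group $S_n$ over a global field is the discriminant of a pencil of quadrics as soon as it is so everywhere locally. We derive this directly from reciprocity for the Hilbert symbol and an identity involving three roots of the form, with no curves and no cohomology. We then recover his density theorems and his vanishing theorem for Tate--Shafarevich groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic different from $2$. A binary form $f=f_0x^n+\dots+f_ny^n$ is called a \emph{discriminant form} over $k$ if
\[
 f(x,y)=\disc(Ax-By):=(-1)^{n(n-1)/2}\det(Ax-By)
\]
for some symmetric $n\times n$ matrices $A,B$ over $k$. We give a simpler proof of the local-global principle for this property found by Creutz \cite{Cre}, and of its consequences. The first of these concerns the set $N_n(X)$ of integral forms of degree $n$ with $\max|f_i|<X$.

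\begin{Theorem}[Creutz]\label{thm:1}
For every $n\ge3$,
\[
 \liminf_{X\to\infty}\frac{\#\{f\in N_n(X): f\text{ is a discriminant form over }\Q\}}{\#N_n(X)}>\frac34,
\]
and the left side tends to $1$ as $n\to\infty$.
\end{Theorem}

Over a number field one counts nonzero forms modulo $k^{\times2}$, that is, points of the weighted projective space $\mathbb P(2,\dots,2)$. We normalize the height to be $(N\mathfrak a)^{-2}\prod_{v\mid\infty}\max_i\|f_i\|_v$, where $\mathfrak a$ is the smallest fractional ideal whose square contains all the $f_i$. Let $N_{n,k}(X)$ be the set of classes of height at most $X$.

\begin{Theorem}[Creutz]\label{thm:2}
For every number field $k$ and every $n\ge1$,
\[
 \lim_{X\to\infty}\frac{\#\{f\in N_{n,k}(X): f\text{ is a discriminant form over }k\}}{\#\{f\in N_{n,k}(X): f\text{ is a discriminant form over every }k_v\}}=1.
\]
\end{Theorem}

Both theorems rest on the next one, which is \cite[Theorem 3]{Cre} when the Galois group is $S_n$. (Linear forms are trivially discriminant forms.)

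\begin{Theorem}\label{thm:3}
Let $f$ be a binary form of degree $n\ge2$ over a global field $k$ of characteristic different from $2$, such that $f(x,1)$ has $n$ distinct roots. Assume that its Galois group is $S_n$ or, more generally, is transitive both on ordered pairs of distinct roots and, when $n\ge3$, on sets of three roots. If $f$ is a discriminant form over every completion of $k$, then it is one over $k$.
\end{Theorem}

The proof in \cite{Cre} starts from the work of Bhargava, Gross and Wang \cite{BGW17} on the generalized Jacobian $J_\fm$ of the curve $z^2=f(x,y)$, which places the obstruction in $\HH^2(k,J_\fm[2])$. It then identifies the dual module, applies Poitou--Tate duality and Chebotarev's theorem, and computes with cocycles on $S_n$.

Our proof, which is all in Section~\ref{sec:main}, omits these steps. By linear algebra, $f$ is a discriminant form exactly when $f_0$ is a square times a norm from the field $L$ generated by a root; this criterion is taken from \cite{BGW15} and \cite[\S2]{BGW17}. So Theorem~\ref{thm:3} is a ``Hasse norm theorem mod squares'' in the sense of Leep and Wadsworth \cite{LW89,LW92}, who showed that such a statement holds for multiquadratic extensions and fails for some others. The step specific to our situation is Lemma~\ref{lem:three}. It says that if the product of two conjugates of $b\in L$ is a square in the field of definition of that pair, then $b$ is a scalar times a square, and it writes down the scalar and the square. Dualizing this by means of Hilbert symbols, a classical device (compare \cite[III.2]{Ser73}), gives the theorem. The only global input is Artin reciprocity for quadratic extensions.

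Creutz obtains Theorem~\ref{thm:3} from the first case of a vanishing theorem \cite[Theorems 4 and 6]{Cre}. We do not need that theorem, but the idea behind Lemma~\ref{lem:three} simplifies its proof too. Let $m\ge2$ be prime to the characteristic of the global field $k$. Let $C/k$ be a smooth projective geometrically integral curve of genus $g$ with Jacobian $J$, and let $\fm$ be a reduced effective base point free divisor whose degree is a positive multiple of $m$. Put $M=(\Pic(C_{\bar k})/\langle\fm\rangle)[m]$, an extension of $\Z/m\Z$ by $J[m]$. Its Cartier dual $M^\vee$ is the module called $A_\fm[\varphi]$ in \cite{Cre}; it is $J_\fm[2]$ when $m=\deg\fm=2$. As usual, $\Sha^i\subset\HH^i$ is the subgroup of everywhere locally trivial classes.

\begin{Theorem}[Creutz]\label{thm:4}
We have $\Sha^2(k,M^\vee)=0$ in each of the following cases.
\begin{enumerate}
\item $m=\deg\fm=h^0(\fm)=2$ and $\Gal(k(J_\fm[2])/k)\simeq S_{2g+2}$.
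\item $m=2$, the divisor $\fm$ is canonical, and $\Gal(k(J[2])/k)\simeq\Sp_{2g}(\F_2)$.
\item $g=1$ and $m=\deg\fm=2$.
\item $g=1$, $m=\deg\fm=p^r$ with $p$ prime, and the image of $\Gal_k$ in $\GL(J[p])$ is irreducible and not isomorphic to a subgroup of $S_3$.
\end{enumerate}
\end{Theorem}

Cases (1)--(3) follow from a single argument, which in case (2) replaces Pollatsek's computation of $\HH^1(\Sp_{2g}(\F_2),\F_2^{2g})$ by Witt's theorem. In case (4) we follow the route of \cite{Cre}, but prove directly what is quoted there from \c Ciperiani and Stix \cite{CS}.

\section{Proof of Theorem \ref{thm:3}}\label{sec:main}

\begin{Lemma}\label{lem:norm}
Let $f$ be a binary form with $f_0\ne0$ over a field $F$, and let $L=F[x]/(f(x,1))$. If $f_0\in F^{\times2}N_{L/F}(L^\times)$, then $f$ is a discriminant form over $F$. The converse holds if $f$ is square free.
\end{Lemma}

\begin{proof}
Let $\theta\in L$ be the class of $x$, and use the basis $1,\theta,\dots,\theta^{n-1}$. For $a\in L$ let $A_a(u,w)$ be the coefficient of $\theta^{n-1}$ in $auw$. The matrix of $A_1$ has ones on the antidiagonal and zeros above it, so $\disc A_1=1$. Hence $\disc A_a=N(a)$ and
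\[
 \disc(A_ax-A_{a\theta}y)=N(a)f(x,y)/f_0 .
\]
A change of basis multiplies this by any desired nonzero square, which proves the first claim.

Conversely, let $f=\disc(Ax-By)$ be square free. The operator $A^{-1}B$ has characteristic polynomial $f(x,1)/f_0$, so we may identify $F^n$ with $L$ in such a way that it becomes multiplication by $\theta$. It is self-adjoint for $A$, whence $A(u,w)=A(1,uw)$. As $A_1$ is nondegenerate, $A=A_a$ for some $a$, and so $f_0\in F^{\times2}N(a)$.
\end{proof}

Now let $f$ be as in Theorem~\ref{thm:3}, with roots $\theta_1,\dots,\theta_n$. Put $L=k(\theta_1)$ and $K=k(\theta_1,\theta_2)$, and let $E\subset K$ be the fixed field of the involution that exchanges $\theta_1$ and $\theta_2$. For $b\in L$ let $b_i$ denote its image under $\theta_1\mapsto\theta_i$, so that $N_{K/E}(b)=b_1b_2$.

\begin{Lemma}\label{lem:three}
If $b\in L^\times$ and $b_1b_2\in E^{\times2}$, then $b\in k^\times L^{\times2}$.
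\end{Lemma}

\begin{proof}
Choose a square root $c_{12}\in E$ of $b_1b_2$. Its conjugates $c_{ij}=c_{ji}$ are indexed by the unordered pairs of roots and satisfy $c_{ij}^2=b_ib_j$. For distinct $i,j,l$ it follows that
\[
 c_{ij}c_{jl}c_{li}=\pm\, b_ib_jb_l .
\]
The Galois group is transitive on triples, so the sign is the same for all of them. Replacing $c_{12}$ by $-c_{12}$ reverses the sign, so we may take it to be $+$. Set $c_{ii}=b_i$. Then
\[
 c_{1i}c_{1j}=b\,c_{ij}\qquad\text{for all }i,j.
\]
Indeed, for $1,i,j$ distinct this is the previous identity with $l=1$, divided by $c_{ij}$, and otherwise it is immediate. By Vandermonde's determinant there is an $r\ge0$ with $a:=\sum_ic_{1i}\theta_i^r\ne0$. Now
\[
 a^2=b\sum_{i,j}c_{ij}\theta_i^r\theta_j^r .
\]
By Galois theory $a$ lies in $L$ and the double sum lies in $k$.
\end{proof}

We recall two standard facts. For a global field $F$ of characteristic different from $2$, let $\I_F$ be its id\`ele group. For $\alpha\in\I_F$ and $b\in F^\times$, let $(\alpha,b)_F=\prod_v(\alpha_v,b)_v$ be the product of the quadratic Hilbert symbols. Artin reciprocity and Kummer theory \cite{AT} give an isomorphism
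\begin{equation}\label{eq:artin}
 \I_F/F^\times\I_F^2\ \xrightarrow{\ \sim\ }\ \Hom(F^\times,\pm1),\qquad\alpha\mapsto(\alpha,\cdot)_F,
\end{equation}
both sides being the Galois group of the compositum of all quadratic extensions of $F$. In particular $F^\times\cap\I_F^2=F^{\times2}$. Secondly, for a finite separable extension $F'/F$ the local projection formula \cite[Chapter XIV]{Ser79} gives
\begin{equation}\label{eq:proj}
 (\alpha',b)_{F'}=(N_{F'/F}\alpha',b)_F,\qquad(\alpha,b')_{F'}=(\alpha,N_{F'/F}b')_F,
\end{equation}
where the primed entries belong to $F'$ and the others to $F$.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
By Lemma~\ref{lem:norm} over each $k_v$, there is an $\alpha\in\I_L$ with $N_{L/k}\alpha\in f_0\I_k^2$. (At almost all places $f_0$ is a unit and $L/k$ is unramified, so $f_0$ is the norm of a unit.) For $t\in k^\times$ we have $(\alpha,t)_L=(f_0,t)_k=1$. By Lemma~\ref{lem:three}, the character $(\alpha,\cdot)_L$ therefore vanishes on the kernel of
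\[
 N_{K/E}\colon L^\times\longrightarrow E^\times/E^{\times2}.
\]
So it is the pullback of a character of the $\F_2$-vector space $E^\times/E^{\times2}$, which by \eqref{eq:artin} is $(\beta,\cdot)_E$ for some $\beta\in\I_E$. By \eqref{eq:proj},
\[
 (\alpha,b)_L=(\beta,N_{K/E}b)_E=(\beta,b)_K=(N_{K/L}\beta,b)_L\qquad\text{for all }b\in L^\times.
\]
By \eqref{eq:artin} again, $\alpha\in a\,N_{K/L}(\beta)\,\I_L^2$ for some $a\in L^\times$. Take norms to $k$. Since $N_{K/k}\beta=(N_{E/k}\beta)^2$, we get $f_0/N_{L/k}(a)\in k^\times\cap\I_k^2=k^{\times2}$, and Lemma~\ref{lem:norm} finishes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:density}

Let $k$ be a number field with ring of integers $\OO$. If $n$ is odd, every nonzero form is a discriminant form: change variables so that $f_0\ne0$, and apply Lemma~\ref{lem:norm} with $N(f_0)=f_0^n$. If $n=2$, a form either has group $S_2$ or is a product of linear forms and comes from a diagonal pencil, so the ratio in Theorem~\ref{thm:2} equals $1$. We may thus assume $n=2s\ge4$.

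By Hilbert's irreducibility theorem \cite{Coh}, a proportion tending to $1$ of the forms in $\OO^{n+1}$ in a growing ball have $f_0\ne0$, distinct roots and group $S_n$. In view of Theorem~\ref{thm:3}, what remains is to bound the frequency of local obstructions. Over $\R$, Lemma~\ref{lem:norm} shows that only negative definite forms are obstructed. At finite places we use the following.

\begin{Lemma}\label{lem:local}
Let $F$ be a $p$-adic field and $f\in\OO_F[x,y]$ a square free form with $f_0\ne0$ which is not a discriminant form. Then $f=c\,h\bar h$, where $h,\bar h$ are conjugate integral forms over a quadratic extension $F'/F$, and $c\in\OO_F$ is not a norm from $F'$. In particular the reduction of $f$ is a constant times a square.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:norm} and the nondegeneracy of the Hilbert symbol, there is a $d\in F^\times$ that pairs trivially with $N(L^\times)$ but not with $f_0$. By the projection formula, $d$ is a square in every factor of $L$. Hence $f=f_0h\bar h$ over $F'=F(\sqrt d)$. Rescale $h$ to be primitive and apply Gauss's lemma. Finally, if $F'/F$ is unramified then $c$ is not a unit, and if it is ramified then $h$ and $\bar h$ have the same reduction.
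\end{proof}

The forms $cu^2$ lie in a closed subscheme of codimension $s\ge2$, so Ekedahl's sieve (\cite{Eke}; see \cite[\S3]{BBL} for number fields) gives the following. For each prime $\fp$ let $Z_\fp\subset\OO_\fp^{n+1}$ be a compact open set, of measure $\eps_\fp$, whose members reduce to constants times squares. Let $\Omega\subset(k\otimes\R)^{n+1}$ be bounded, with positive volume and boundary of measure zero. Then the proportion of $\OO^{n+1}\cap T\Omega$ lying in no $Z_\fp$ tends to $\prod_\fp(1-\eps_\fp)$ as $T\to\infty$.

\subsection{Proof of Theorem \ref{thm:2}}
Put $T=X^{1/[k:\Q]}$. By the finiteness of the class group and the unit theorem, each class in $N_{n,k}(X)$ has an integral representative in a ball of radius $O(T)$. So only $o(X^{n+1})$ classes fail to have group $S_n$, and it suffices to find $\gg X^{n+1}$ classes with no local obstruction.

Let $Z_\fp$ consist of all forms that reduce to a constant times a square, so that $\eps_\fp=(N\fp)^{-s}$. Let $\Omega$ be a small ball around $x^n/2$. The sieve and Lemma~\ref{lem:local} give $\gg X^{n+1}$ primitive forms of height at most $X$ with no local obstruction. They lie in distinct classes, because a unit close to $1$ at all infinite places equals $1$.\qed

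\subsection{Proof of Theorem \ref{thm:1}}
For $f$ as in Lemma~\ref{lem:local} the curve $z^2=f(x,y)$ has no $F$-point, since such a point would give a common root of $h$ and $\bar h$. Thus everywhere locally soluble curves give forms with no local obstruction. For $n=4$ these have density greater than $0.759$ by \cite[Theorem 3]{BCF}.

Let $n\ge6$. We bound the lower density below by $(1-\eps_\infty)\prod_p(1-\eps_p)$, where $\eps_\infty$ is the probability that a form with independent coefficients uniform in $[-1,1]$ is negative definite, and $Z_p$ contains the forms of Lemma~\ref{lem:local}.

For odd $p$, those forms reduce to $\nu u^2$ with $\nu$ a fixed nonresidue. So we may take $\eps_p=\frac12(p^{-s}+p^{-2s-1})$. Summing over all odd integers greater than $1$ gives $\sum_{p>2}\eps_p<0.027$.

For $p=2$, the form $h\bar h$ is $u^2+uw+w^2$ if $F'$ is unramified, and is congruent modulo $4$ to $u^2+w^2$ or $u^2+2w^2$ otherwise. As $-(u^2+2w^2)\equiv u^2+2(u+w)^2$, the form $f$ is congruent modulo $4$ to one of
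\[
 2(u^2+uw+w^2),\qquad\pm(u^2+w^2)\ \text{ with }u\ne w,\qquad u^2+2w^2\ \text{ with }u\ne0.
\]
Here $u,w$ matter only modulo $2$, and range over the $q=2^{s+1}\ge16$ forms of degree $s$ over $\F_2$. This gives at most $\frac12q(q+1)+2q(q-1)$ of the $q^4/4$ residue classes, so we may take $\eps_2\le(10q-6)/q^3<0.038$.

A negative definite form has $f_0,f_n<0$ and $f(1,\pm1)<0$. Hence $P+|Q|<R$, where
\[
 P=f_2+f_4+\dots+f_{n-2},\qquad Q=f_1+f_3+\dots+f_{n-1},\qquad R=|f_0|+|f_n|.
\]
These variables and the signs of $f_0,f_n$ are independent, and $P,Q$ have densities at most $\frac12$. The event $P<0$ has probability $\frac12$. For given $R$ the triangle $P\ge0$, $P+|Q|<R$ has area $R^2$, whose mean is $\frac76$. Therefore $\eps_\infty\le\frac14(\frac12+\frac14\cdot\frac76)<0.198$.

The lower density thus exceeds $0.973\cdot0.962\cdot0.802>0.75$. As $n\to\infty$, the formulas above give $\sum_p\eps_p\to0$. Also $\eps_\infty=n^{-b+o(1)}$ for a constant $b>0$, by \cite[Theorem 1.1]{DPSZ}. So the lower density tends to $1$.\qed

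\section{Proof of Theorem \ref{thm:4}}

By Poitou--Tate duality \cite[I.4.10]{Mil}, the group $\Sha^2(k,M^\vee)$ is dual to $\Sha^1(k,M)$. We fix a class $\xi\in\Sha^1(k,M)$ and show that it vanishes.

\begin{Lemma}\label{lem:perm}
Suppose $M$ is a submodule of the module $\F_2^S$ of functions on a finite $\Gal_k$-set $S$. Then $\xi$ is represented by $\sigma\mapsto\sigma\phi-\phi$ for some $\phi\in\F_2^S$. In particular $\xi=0$ if $\phi$ differs from an element of $M$ by an invariant function.
\end{Lemma}

\begin{proof}
If $D$ is the \'etale algebra attached to $S$, then $\HH^1(k,\F_2^S)=D^\times/D^{\times2}$. An element that is everywhere locally a square is a square, so $\xi$ maps to zero in this group.
\end{proof}

\subsection{Proof of Theorem \ref{thm:4} cases (1) and (3)}
Let $\Delta$ be the set of $2g+2$ ramification points of the double cover defined by $\fm$. Then $M$ is $\F_2^\Delta$ modulo constants \cite[\S\S5--6]{PS}. Let $S$ be the set of unordered pairs in $\Delta$, and for $\phi\in\F_2^S$ define a function on unordered triples by
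\[
 d\phi(i,j,l)=\phi(i,j)+\phi(j,l)+\phi(l,i).
\]
The map $(u_i)\mapsto(u_i+u_j)$ identifies $M$ with $\ker d$; its inverse is given by $u_1=0$, $u_i=\phi(1,i)$. For $\phi$ as in Lemma~\ref{lem:perm}, the function $d\phi$ is therefore invariant.

In case (1) it is constant. Since $d1=1$, either $\phi$ or $\phi+1$ lies in $M$. In case (3) there are four triples and each pair lies in two of them, so the support of $d\phi$ has even size. The only new possibility is that it consists of two triples. Their common pair is then invariant, and adding its indicator function moves $\phi$ into $M$.\qed

\subsection{Proof of Theorem \ref{thm:4} case (2)}
Here $g\ge2$. Let $V=J[2]$, with Weil pairing $e$ written additively, and let $S=V\smallsetminus\{0\}$. Extend functions on $S$ by $\phi(0)=0$, and put
\[
 d\phi(u,w)=\phi(u)+\phi(w)+\phi(u+w).
\]
The module $M$ is the union of $V$ and the set of theta characteristics $\vartheta$. By the Riemann--Mumford relation \cite{Mum}, the functions $q_\vartheta(u)=h^0(\vartheta+u)+h^0(\vartheta)\bmod2$ satisfy $dq_\vartheta=e$ and $q_{\vartheta+v}=q_\vartheta+e(v,\cdot)$. Hence $v\mapsto e(v,\cdot)$ and $\vartheta\mapsto q_\vartheta$ identify $M$ with $\{\phi:d\phi\in\F_2e\}$.

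Take $\phi$ as in Lemma~\ref{lem:perm}, so that $\sigma d\phi-d\phi\in\F_2e$ for all $\sigma\in\Sp(V)$. A transvection fixes some pair $u,w$ with $e(u,w)=1$, and so fixes $d\phi$. Transvections generate $\Sp(V)$, so $d\phi$ is invariant. By Witt's theorem it is constant on the pairs with $e(u,w)=1$, and constant on the linearly independent pairs with $e(u,w)=0$. It vanishes on dependent pairs. Adding to $\phi$ the constant function $1$ on $S$ if necessary, we make the second constant zero. Then $d\phi\in\F_2e$, that is, $\phi\in M$.\qed

\subsection{Proof of Theorem \ref{thm:4} case (4)}
Put $V=J[m]$ and $W=J[p]$, and let $G$ and $\overline G$ be the images of $\Gal_k$ in $\GL(V)$ and $\GL(W)$. The prime $p$ is odd, since $\GL_2(\F_2)\simeq S_3$.

Represent $\xi$ by a cocycle. Chebotarev's theorem gives $\xi_\sigma\in(\sigma-1)M\subset V$ for all $\sigma$. Let $\delta$ be the coboundary of a lift of $1\in\Z/m\Z$ to $M$. On $N=\Gal_{k(V)}$, both $\xi$ and $\delta$ are homomorphisms, and $\xi_\sigma\in\Z\delta_\sigma$. So $\xi$ induces an endomorphism of $\delta(N)$ that preserves every cyclic subgroup. Testing it on the elements of a basis and on their sum shows that it is multiplication by an integer. After subtracting that multiple of $\delta$, the cocycle $\xi$ comes from $\HH^1(G,V)$. As $V$ is an iterated extension of copies of $W$, it suffices to show that $\HH^1(G,W)=0$.

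If $p$ divides $\#\overline G$, then by irreducibility $\overline G$ contains two transvections with different axes, hence $\SL(W)$, hence $-1$. The $p^{r-1}$-th power of a lift is the central element $-1\in G$, and this forces $\HH^1(G,W)=0$.

Suppose then that $p\nmid\#\overline G$ and $\HH^1(G,W)\ne0$. By inflation-restriction there is a nonzero equivariant homomorphism $\ker(G\to\overline G)\to W$. The congruence filtration of this kernel has graded pieces inside $\End(W)=\F_p\oplus\mathfrak{sl}(W)$. Maschke's theorem now gives $\mathfrak{sl}(W)\simeq W\oplus\F_pA$ for some stable line $\F_pA$. As $\ker A$ is stable, $A$ is invertible. Having trace zero, it has two distinct eigenlines over $\overline\F_p$, which $\overline G$ permutes.

An element that preserves both lines, with eigenvalues $\lambda,\mu$, acts on $\mathfrak{sl}(W)/\F_pA\simeq W$ with eigenvalues $\lambda/\mu,\mu/\lambda$. Thus $\lambda\mu=1$ and $\lambda^2=\lambda^{\pm1}$, so $\lambda^3=1$. These elements form a subgroup of order dividing $3$ and index at most $2$, which is inverted by any element exchanging the lines. Hence $\overline G$ embeds in $S_3$, contrary to hypothesis.\qed

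\section{Further Remarks}

The signs in Lemma~\ref{lem:three} form a \emph{two-graph} on the roots in the sense of Higman and Seidel, and the map $d$ used in cases (1) and (3) is their map from graphs to two-graphs. Its connection with group cohomology goes back to Cameron \cite{Cam}. Transitivity on triples serves only to ensure that an invariant two-graph is empty or complete. The last step of the lemma is the averaging argument familiar from Hilbert's Theorem~90.

In \cite{Cre}, the bounds in Theorem~\ref{thm:1} are drawn from the proportion of everywhere locally soluble curves $z^2=f(x,y)$. That proportion does not tend to $1$: for every even $n\ge4$, one form in $81$ takes the value $-1$ at all four points of $\mathbb P^1(\F_3)$. This is why we used Lemma~\ref{lem:local} to obtain the limit as $n\to\infty$.

\end{document}
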